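\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ch}[1]{\overline{\mathtt{#1}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Edge invariants of evolutionary models without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

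\begin{abstract}
Casanellas and Fern\'andez-S\'anchez proved that, for every equivariant model, edge invariants decide whether a general point of the union of all phylogenetic varieties lies on the variety of a given tree. We determine exactly when this holds at every point of the union. On five or more leaves it does if and only if there are at most two states or the group of the model is doubly transitive. On four leaves there is one further model. Thus the Jukes--Cantor model needs no genericity hypothesis, whereas the Kimura, strand symmetric and general Markov models do, even for positive transition matrices. The corresponding equality of ideals holds for all trees only when there are at most two states.
\end{abstract}

\maketitle

\section{Introduction}

An equivariant model of evolution, in the sense of Draisma and Kuttler \cite{DK}, is given by a group $G$ of permutations of $k$ states. It assigns to each tree $T$ an algebraic variety $V(T)$, which contains the distributions that the model produces at the leaves of $T$. The equations of $V(T)$ are of two kinds \cite{AR08,DK,SS}. The \emph{edge invariants} are minors of the flattenings along the edges of $T$; we call their zero set $Z(T)$. The remaining equations come from the interior vertices and are much harder to find.

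In phylogenetic reconstruction one assumes that the data come from some tree and asks which. So one wants equations for $V(T_0)$ inside $\bigcup_{T\in\T}V(T)$, where $\T$ is the set of trivalent trees on $n$ labelled leaves. Casanellas and Fern\'andez-S\'anchez \cite[Theorem 4.4]{CF11} showed that edge invariants suffice on the union of certain dense open sets $U_T\subset V(T)$. A point of $V(T)$ lies in $U_T$ when its flattening along every bipartition of the leaves has the largest rank attained on $V(T)$.

Later results also assume some nondegeneracy. In \cite{CF23} the same authors show that, on an open set, ordinary $(k+1)$-minors can replace the equivariant edge invariants. Snyman, Fox and Bryant \cite{SFB} compute the ranks of all flattenings for positive, invertible transition matrices. Brits, Holtgrefe, van Iersel and Martin \cite{BHIM} separate trees, and level-1 networks, under the Jukes--Cantor and Kimura models for all positive definite transition matrices other than the identity. In another direction, Ho\c{s}ten, Paul, Schmidt and Skurt \cite{HPSS} prove that the edge invariants of the general Markov model generate a prime ideal. This is the ideal of $Z(T_0)$, which is larger than $V(T_0)$ for $k\ge3$.

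Here we decide, for every model and every tree, whether the open sets of \cite{CF11} can be dispensed with (see Theorem \ref{main}).

\begin{mainthm}
Let $G\subset\Sym_k$, let $n\ge4$ and let $T_0\in\T$. The equality
\[
V(T_0)=Z(T_0)\cap\bigcup_{T\in\T}V(T)
\]
holds if and only if $k\le2$, or $G$ is doubly transitive, or $k=|G|=3$ and $n=4$.
\end{mainthm}

The doubly transitive groups are the ones that give the Jukes--Cantor model on $k$ states. For this model the theorem covers singular parameters and the limit points that have no parameters at all. For $k\ge4$ we prove more: ordinary $(k+1)$-minors suffice, so the open set of \cite{CF23} is not needed for reconstruction either. For the other models the exceptions occur only where a two-leaf marginal is singular (Proposition \ref{nonsing}). We also settle the strongest form of the problem, which asks whether each invariant of $T_0$ is an edge invariant plus a polynomial vanishing on all trees. This is true for all $T_0$ exactly when $k\le 2$ (Corollary \ref{ideals}).

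Section 2 sets up the language. Section 3 contains the main technical step: under the Jukes--Cantor model, two leaves with a flattening of small rank can always be made into a cherry without changing the tensor. In section 4 we deduce the positive half of the theorem, construct counterexamples for the other groups, and study the ideals. Section 5 goes through the usual nucleotide models.

\section{Preliminaries}

Let $B$ be a set of $k$ states and $G\subset\Sym_k$ a group of permutations of $B$. We regard $W=\CC^B$ as the algebra of functions on $B$, with unit $\one$ and indicator functions $\delta_i$. Multiplication by $x$ is denoted by $M_x$, and $\E(x)=\frac1k\sum_i x(i)$. We identify scalars with constant functions and put
\[
W_0=\CC\one,\qquad W_1=\ker\E,\qquad \pi x=x-\E(x).
\]
The bilinear form $\E(xy)$ identifies $W$ with its dual, and transposes refer to this form. A tensor in $\LL=(\otimes^nW)^G$ can thus be read as an $n$-linear form, as an $(n-1)$-linear map to $W$, or as an $(n-2)$-linear map to $\End W$.

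All trees are trivalent. Given a tree $T$ and maps $A_e\in\End_GW$ on its edges, choose one leaf as output. Feed a vector into each other leaf, apply $A_e$ along each edge $e$, and multiply the two incoming vectors at each interior vertex. This defines a tensor $\Psi_T(A)\in\LL$.

\begin{defn}
The variety $V(T)$ is the closure of the image of $\Psi_T$, and $\I(T)$ is its ideal. We write $V_3$ for the variety of the tree with three leaves. A \emph{tree map} is a multilinear map $W^r\to W$ that belongs to $V(T)$ for some $T$ with $r+1$ leaves.
\end{defn}

These are the varieties of \cite{CF11,DK}. They do not depend on the output leaf, and the closure may be taken in the Zariski or the Euclidean topology. Equivariant linear maps and the product of $W$ are tree maps. A limit of tree maps is a tree map, since there are finitely many trees on $r+1$ leaves.

\subsection{Flattenings and edge invariants}
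Let $e$ be an edge of $T$ with split $L'\mid L''$. The \emph{flattening} of $p\in\LL$ along $e$ is $p$ read as an equivariant map $\Phi:\otimes_{L''}W\to\otimes_{L'}W$. By Schur's lemma, $\Phi$ amounts to one matrix for each irreducible representation $\omega$ of $G$. The ideal $I_e$ is generated by the $(m_\omega+1)$-minors of these matrices, where $m_\omega$ is the multiplicity of $\omega$ in $W$. The \emph{edge invariants} of $T$ are the elements of $\sum_eI_e$. So $p\in Z(T)$ if and only if the image of each edge flattening of $p$ is isomorphic to a submodule of $W$. We have $V(T)\subset Z(T)$.

Cutting $e$ gives two trees $T'$ and $T''$, with leaves $L'$ and $L''$ and one new leaf each. The next lemma goes back to \cite{AR08,DK}.

\begin{lem}\label{glue}
\textup{(a)} If $p\in V(T)$, then $\Phi\alpha\in V(T')$ and $\beta\Phi\in V(T'')$ for all equivariant maps $\alpha:W\to\otimes_{L''}W$ and $\beta:\otimes_{L'}W\to W$. These maps can be chosen so that $\Phi=(\Phi\alpha)(\beta\Phi)$.

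\textup{(b)} If $\Phi=\Phi'\Phi''$ with $\Phi'\in V(T')$ and $\Phi''\in V(T'')$, then $p\in V(T)$. In particular, compositions of tree maps are tree maps.
\end{lem}

\begin{proof}
The image of $\Psi_T$ consists of the products $\Phi'\Phi''$ with factors in the images of $\Psi_{T'}$ and $\Psi_{T''}$. The endomorphisms $\Phi''\alpha$ and $\beta\Phi'$ of $W$ can be absorbed into the edge $e$. Passing to closures gives (b) and the first claim of (a). For the second, take an equivariant $\gamma$ with $\Phi\gamma\Phi=\Phi$ and with image isomorphic to that of $\Phi$. As $p\in Z(T)$, it factors through $W$ as $\gamma=\alpha\beta$.
\end{proof}

\begin{rem}\label{strassen}
Read $p\in V(13|24)$ as a bilinear map from the leaves $2,4$ to $\End W$. If $K$ is an invertible value of $p$, then the matrices $XK^{-1}$, with $X$ a value of $p$, commute. This is Strassen's condition \cite{St}. It holds on the image of the parameterization, where all values have the form $AM_fA'$ with $A,A'$ fixed, and it passes to limits.
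\end{rem}

\subsection{Marginals}
Let $L$ be a set of at least two leaves of $T$, and $T|_L$ the trivalent tree that they span. The \emph{marginal} $p_L$ is obtained by evaluating $p$ at $\one$ on the leaves outside $L$.

\begin{lem}\label{marg}
If $p\in V(T)$, then $p_L\in V(T|_L)$. The map $q\mapsto q\otimes\one\otimes\dots\otimes\one$ is a right inverse of $p\mapsto p_L$. It sends $V(T|_L)$ into $V(T)$ and $Z(T|_L)$ into $Z(T)$.
\end{lem}

\begin{proof}
A branch whose inputs are all $\one$ outputs an invariant function. Multiplication by this function is equivariant, so it can be absorbed into an edge. Conversely, a leaf attached by an edge carrying the map $\E$ contributes a factor $\one$. Such factors do not change the isomorphism type of the image of a flattening.
\end{proof}

\section{Cherries in the Jukes--Cantor model}

In this section $G=\Sym_k$ and $k\ge3$, so $W_0$ and $W_1$ are nonisomorphic irreducible modules. Two leaves form a \emph{cherry} if they have a common neighbour.

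\begin{prop}\label{cherry}
Let $p\in V(T)$, choose two leaves of $T$, and let $U\subset W\otimes W=\End W$ be the image of the flattening that separates them from the other leaves. Assume that $\dim U\le k$ and, if $k=3$, that $U$ does not contain the sign representation. Then $p\in V(T')$ for a tree $T'$ in which the two leaves form a cherry.
\end{prop}

We begin with some notation. For $f\in W$ let $m_f\in\End W_1$ be the symmetric operator $u\mapsto\pi(fu)$, and let $\Delta=\{m_f\mid f\in W\}$. For $v,w\in W_1$,
\begin{equation}\label{mm}
m_vm_w=m_{vw}-vw^t .
\end{equation}
The products $vw$ span $W$, because $(\delta_1-\delta_2)(\delta_1-\delta_3)=\delta_1$. Since $\E(v\,m_fw)=\E(fvw)$, the map $f\mapsto m_f$ is injective. The operator $m_v$ is invertible for $v=\one-k\delta_1\in W_1$: a vector in its kernel is a multiple of $1/v$, and $\E(1/v)\neq0$.

The module $\End(W_1)/\Delta$ has dimension $k^2-3k+1$, which exceeds $k$ for $k\ge4$. For $k=3$, the nontrivial characters $\chi,\bar\chi$ of $\ZZ/3\ZZ$ form a basis of $W_1$ in which $m_\chi$ and $m_{\bar\chi}$ are the two off-diagonal matrix units, and $\End(W_1)/\Delta$ is the sign representation. So under the hypotheses of the proposition,
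\begin{equation}\label{noquot}
\End(W_1)/\Delta\ \text{ is not a quotient of }U.
\end{equation}

As $\Sym_k$ has five orbits on $B^3$, the equivariant maps $N:W\to\End W$ are given, in blocks for $W=W_0\oplus W_1$, by
\[
N(\xi+v)=\begin{pmatrix}a\,\xi&b\,v^t\\ c\,v&d\,\xi+e\,m_v\end{pmatrix},\qquad \xi\in W_0,\ v\in W_1 .
\]
We write $N=(a,b,c,d,e)$. Multiplication is $(1,1,1,1,1)$. Rescaling $W_0$ and $W_1$ at the three leaves produces a four-dimensional subset of the irreducible hypersurface $ae^2=bcd$. Hence (compare \cite{SS})
\begin{equation}\label{cubic}
V_3=\{ae^2=bcd\}.
\end{equation}

\begin{example}
The extra hypothesis for $k=3$ is needed. The matrix product of $(0,0,1,0,1)$ and $(0,1,0,0,-1)$ is the quartet tensor $(v,w)\mapsto vw^t-m_vm_w$. Its values span the three-dimensional space $\langle m_\chi,m_{\bar\chi},\mathrm{diag}(1,-1)\rangle$. This space contains the sign representation, so it does not embed in $W$.
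\end{example}

Now let $p$ be as in the proposition. Suppose that the chain joining the two chosen leaves has $r$ interior vertices. By Lemma \ref{glue}, $p$ is the matrix product $N_1(\psi_1)\cdots N_r(\psi_r)$. Here $N_h=(a_h,b_h,c_h,d_h,e_h)\in V_3$, and $\psi_h$ is a tree map whose inputs are the leaves of the $h$-th branch off the chain. We compose $N_h$ with the equivariant projection onto the span of the values of $\psi_h$. After this, $U$ is spanned by the values of
\[
P(x_1,\dots,x_r)=N_1(x_1)\cdots N_r(x_r),\qquad x_h=\xi_h+v_h\in W_0\oplus W_1 .
\]
By Lemma \ref{glue}(b), it is enough to find a factorization
\begin{equation}\label{goal}
P=N\circ\phi\qquad\text{with $N\in V_3$ and $\phi:W^r\to W$ a tree map.}
\end{equation}

We keep track of the blocks $P^{st}:W_t\to W_s$ as follows. A \emph{path} from $s_0$ to $s_r$ is a sequence $s_0,\dots,s_r$ in $\{0,1\}$, with each step declared active or inactive. Each step must be of one of the five kinds below and have nonzero weight.
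\[
\begin{array}{c|cc|ccc}
&\multicolumn{2}{c|}{\text{inactive}}&\multicolumn{3}{c}{\text{active}}\\
s_{h-1}s_h&00&11&01&10&11\\ \hline
\text{weight}&a_h&d_h&b_h&c_h&e_h
\end{array}
\]
Then $P^{st}$ is a sum of terms indexed by the paths from $s$ to $t$. Let $P_S$ be the restriction of $P$ to $x_h\in W_1$ for $h\in S$ and $x_h\in W_0$ for $h\notin S$. We claim that
\begin{equation}\label{nocancel}
P_S^{st}\ne0\iff\text{some path from $s$ to $t$ has $S$ as its set of active steps.}
\end{equation}
To see this, apply the factors to $W_t$ one at a time. At each stage the resulting vectors span a submodule, hence a sum of some of $W_0,W_1$. The summands present at the next stage are those reached from these by a step of nonzero weight.

Two paths that agree at some position can be spliced there. A position $j$ is \emph{critical} if some path from $1$ to $1$ has $s_j=0$. Let $U_{\le j}$ and $U_{>j}$ be the spans of the values of $N_1\cdots N_j$ and $N_{j+1}\cdots N_r$. The proof of the proposition rests on three lemmas.

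\begin{lem}\label{crit}
Let $j$ be critical. Then $U=N(W)$ for some $N\in V_3$ with $d=e=1$. Moreover, if the image of $(0,b',1,0,e')$ lies in $U_{\le j}$ then $e'\ne0$, and if the image of $(0,1,c'',0,e'')$ lies in $U_{>j}$ then $e''\neq0$.
\end{lem}

\begin{proof}
By \eqref{nocancel} for the partial products, the block $10$ is nonzero on $U_{\le j}$ and the block $01$ is nonzero on $U_{>j}$. By complete reducibility, these spaces contain the images of some $N'=(0,b',1,0,e')$ and $N''=(0,1,c'',0,e'')$, respectively. For any such choice and all $v,w\in W_1$, the space $U$ contains
\[
N'(v)N''(w)=\begin{pmatrix}b'c''\,\E(vw)&b'e''\,\pi(vw)^t\\ e'c''\,\pi(vw)&(1-e'e'')\,vw^t+e'e''\,m_{vw}\end{pmatrix}.
\]
The operators $vw^t$ span $\End W_1$, so \eqref{noquot} forces $e'e''=1$. The matrix is then $N(vw)$ with $N=(b'c'',b'e'',e'c'',1,1)$, which satisfies \eqref{cubic}. Thus $U$ contains the $k$-dimensional space $N(W)$ and must equal it.
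\end{proof}

\begin{lem}\label{symm}
Let $Q\in\End W$, and let each of $W',W''$ be $W_1$ or $W$. If $\pi M_fQM_g|_{W_1}$ is symmetric for all $f\in W'$ and $g\in W''$, then it equals $m_{Q(fg)}$ for all such $f,g$.
\end{lem}

\begin{proof}
Put $\theta(x,y)=\E(x\,Qy)$. The hypothesis reads
\begin{equation}\label{swap}
\theta(fv,gw)=\theta(fw,gv)\qquad\text{for all }v,w\in W_1 .
\end{equation}
On $W_1^4$, the form $\theta(fv,gw)$ is invariant under the exchanges $f\leftrightarrow v$, $v\leftrightarrow w$ and $w\leftrightarrow g$, hence under all permutations. So it equals $\theta(vw,fg)$, which is the claim for $W'=W''=W_1$. It also equals $\theta(gw,fv)$, so $\theta$ is symmetric.

Suppose that $W'$ or $W''$ is $W$. By the symmetry of $\theta$, equation \eqref{swap} holds for $(f,g)$ in both $W\times W_1$ and $W_1\times W$, and also for $f=g=\one$. It therefore holds for all $f,g$. For distinct states $i,j,l$, take $f=\delta_i$, $g=\delta_j$, $v=\delta_i-\delta_l$ and $w=\delta_j-\delta_l$. This gives $\theta(\delta_i,\delta_j)=0$. So $Q$ is multiplication by a function, and the claim follows.
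\end{proof}

\begin{lem}\label{corner}
There is a tree map $\psi$ with $P^{11}=m_\psi$. If $k\ge4$, $P^{11}\ne0$ and no position is critical, then at most one $e_h$ is nonzero.
\end{lem}

\begin{proof}
We may assume $P^{11}\neq0$. We first check that its values lie in $\Delta$. This follows from \eqref{noquot} if $k=3$, and from Lemma \ref{crit} if some position is critical. Otherwise $k\ge4$ and $P^{11}=\prod_h(d_h\xi_h+e_hm_{v_h})$. Suppose that at least two of the $e_h$ are nonzero, and choose two with no other between them. Fix the remaining arguments so that their factors are invertible; the factors in between are scalars. By \eqref{mm},
\[
\dim U\ge\dim\langle m_vm_w\mid v,w\in W_1\rangle\ge k^2-3k+1>k,
\]
a contradiction. So at most one $e_h$ is nonzero, and the values lie in $\Delta$.

If no path from $1$ to $1$ has an active step, take $\psi=\prod d_h\xi_h$. Otherwise let $j$ be the first and $l$ the last step that is active in some such path. Then
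\[
P^{11}=\kappa\cdot\pi N_j(x_j)\cdots N_l(x_l)|_{W_1},\qquad \kappa=\prod_{h<j\text{ or }h>l}d_h\xi_h .
\]
If $j=l$, take $\psi=\kappa(d_j\xi_j+e_jv_j)$. Let $j<l$. If $e_j=0$, then $c_j\ne0$ and $j$ is critical. The map $v\mapsto N_1(\one)\cdots N_{j-1}(\one)N_j(v)$ then contradicts the second claim of Lemma \ref{crit}. So $e_j\ne0$, and likewise $e_l\ne0$. Put
\begin{gather*}
f=v_j+(d_j/e_j)\xi_j,\qquad g=v_l+(d_l/e_l)\xi_l,\\
Q=(c_j\E+e_j\pi)\,N_{j+1}(x_{j+1})\cdots N_{l-1}(x_{l-1})\,(b_l\E+e_l\pi).
\end{gather*}
Then $P^{11}=\kappa\cdot\pi M_fQM_g|_{W_1}$, and each of $f,g$ ranges over $W_1$ or $W$. By Lemma \ref{symm} we may take $\psi=\kappa\,Q(fg)$, which is a composition of tree maps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cherry}]
If some position is critical, Lemma \ref{crit} gives $P=N\circ\phi$ with $N\in V_3$ and $m_\phi=P^{11}$. Hence $\phi=\psi$, and \eqref{goal} holds. From now on no position is critical, so every path from $1$ to $1$ is constant.

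By Lemma \ref{corner}, $U$ lies in $\{X\mid X^{11}\in\Delta\}\cong W_0^2\oplus W_1^3$. Since $\dim U\le k$, either $U$ embeds in $W$ or $U=\End_GW\cong W_0^2$. In the second case there are paths from $0$ to $0$ and from $1$ to $1$, but none between different states. By splicing, the paths from $0$ to $0$ are constant, so all $a_h\ne0$. If some $e_h\neq 0$, then $b_h\ne0$ by \eqref{cubic}, which gives a path from $0$ to $1$. So no path has an active step and $\dim U=1$, a contradiction.

Thus $U$ embeds in $W$. We can write $P=N\circ\phi$ with $N=(a,b,c,d,e)$ and $\phi=\phi_0+\phi_1$, where $\phi_s$ is equivariant with values in $W_s$, and $N$ vanishes on $W_s$ exactly when $\phi_s=0$. By Lemmas \ref{marg} and \ref{corner}, the following are tree maps:
\begin{equation}\label{three}
P\one=a\phi_0+c\phi_1,\qquad P^t\one=a\phi_0+b\phi_1,\qquad \psi=d\phi_0+e\phi_1 .
\end{equation}
If $\phi_0=0$ or $\phi_1=0$, both sides of the equation in \eqref{cubic} vanish and $\phi$ is a multiple of one of these maps. So assume $\phi_0,\phi_1\ne0$. If $P^{11}=0$, then $d=e=0$ and $N\in V_3$. In this case $a\ne0$ and $(b,c)\ne(0,0)$, so $\phi$ is one of the first two maps in \eqref{three} followed by an equivariant automorphism.

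It remains to treat $P^{11}\ne0$. There is now a constant path at $1$. Splicing with it shows that no path goes from $1$ to $0$ and back to $1$. Let $H=\{h\mid e_h\ne0\}$; we have $d_h\ne0$ for $h\notin H$.

\emph{Case 1: $H=\emptyset$.} Here $P^{11}=\prod d_h\xi_h$. So $e=0$, and we may normalize $\phi_0=\prod\xi_h$. A path from $0$ to $1$ has a single active step $h$, with $b_h\ne0$. A path from $1$ to $0$ has a single active step $h$, with $c_h\neq0$. Also $b_hc_h=0$ for all $h$, by \eqref{cubic}. Since $P^{01}=b\phi_1^t$ and $P^{10}=c\phi_1$, it follows from \eqref{nocancel} that $bc=0$, and so $N\in V_3$. As $(b,c)\ne(0,0)$, it also follows that $\phi_1=\sum_h\mu_hv_h\prod_{g\ne h}\xi_g$ for some scalars $\mu_h$. Therefore
\[
\phi=\lim_{\varepsilon\to0}\,(\E+\varepsilon^{-1}\pi)\prod_h(\xi_h+\varepsilon\mu_hv_h)
\]
is a tree map.

\emph{Case 2: $H=\{h\}$ and $d_h\ne0$.} Here $\psi=(d_h\xi_h+e_hv_h)\prod_{g\ne h}d_g\xi_g$, so $d,e\ne0$. Hence $\phi$, and with it $P$, does not depend on $v_g$ for $g\ne h$. Then $P$ is the composition of the tree map $x_h\prod_{g\ne h}\xi_g$ with the element $x\mapsto N_1(\one)\cdots N_h(x)\cdots N_r(\one)$ of $V_3$.

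\emph{No other case occurs.} If $|H|\ge2$, then $k=3$ by Lemma \ref{corner}. An alternating product $m_\chi m_{\bar\chi}\cdots$ of positive even length is a diagonal matrix unit and does not lie in $\Delta$. So in all remaining cases $|H|$ is odd and $d_h=0$ for every $h\in H$. The values of $P^{11}$ are then of the form $m_v$ with $v\in W_1$. This gives $d=0$ and $a,e\ne0$. From $\phi_1=\psi/e$ and \eqref{nocancel} we see that every path between different states has active set $H$.

As $a\ne0$, there is a path from $0$ to $0$. It is not constant, because $a_h=0$ for $h\in H$ by \eqref{cubic}. So it rises to $1$ at some step and falls back at a later one. Splicing with the constant path gives a path from $0$ to $1$ and a path from $1$ to $0$, so both steps belong to $H$. Hence $s=|H|\ge3$ and $k=3$. The only path from $1$ to $0$ is the one that falls at the last element of $H$. Put $x_g=\one$ for $g\notin H$, and call the other arguments $w_1,\dots,w_s\in W_1$. Up to nonzero constants,
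\[
P^{10}=m_{w_1}\cdots m_{w_{s-1}}w_s,\qquad P^{11}=m_{w_1}\cdots m_{w_s}.
\]
Take $w_s=w_{s-1}=\chi$, and let $w_{s-2},w_{s-3},\dots$ be $\bar\chi,\chi,\dots$ alternately. Then $P^{10}\ne0$ and $P^{11}=0$. At this point $c\phi_1\neq0$ and $e\phi_1=0$, which contradicts $e\ne0$.
\end{proof}

\section{Phylogenetic invariants}

We return to an arbitrary group $G\subset\Sym_k$.

\begin{thm}\label{main}
Let $n\ge4$ and $T_0\in\T$. Then
\begin{equation}\label{eq}
V(T_0)=Z(T_0)\cap\bigcup_{T\in\T}V(T)
\end{equation}
if and only if one of the following holds:
\begin{itemize}
\item[(i)] $k\le2$;
\item[(ii)] $G$ is doubly transitive;
\item[(iii)] $k=|G|=3$ and $n=4$.
\end{itemize}
If $G$ is doubly transitive and $k\ge4$, a point of $\bigcup_TV(T)$ lies in $V(T_0)$ as soon as its flattenings along the edges of $T_0$ have ordinary rank at most $k$.
\end{thm}

Most of the counterexamples come from one construction. Let $Y\neq 0$ be a submodule of $W$ with $Y^G=0$, let $X$ be its Hermitian orthogonal complement, and let
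\[
Y'=\{z\in W_1\mid \E(zy)=0\text{ for all }y\in Y\}.
\]
Write $\pi_X,\pi_Y,\pi_{Y'}$ for the Hermitian projections, and put $\tau(z)=\pi_YM_z\pi_Y$.

\begin{lem}\label{counter}
Suppose that there is $z\in Y'$ such that either \textup{(a)} $\tau(z)$ is invertible on $Y$, or \textup{(b)} $\tau(z)\ne0$ and $Y$ is irreducible. Then $V(12|34)\cap Z(13|24)$ is not contained in $V(13|24)$.
\end{lem}

\begin{proof}
Define
\begin{align*}
\mu(x,y)&=\E(y)\,\pi_Xx+\E(x)\,\pi_Yy,\\
\nu(x,y)&=\E(x)\E(y)+\tau(\pi_{Y'}x)\,y,\\
t(x)&=\E(x)\,\pi_X+\tau(\pi_{Y'}x).
\end{align*}
Both $\mu$ and $\nu$ lie in $V_3$. Indeed, they are the limits as $\varepsilon\to0$ of
\begin{gather*}
(\E+\varepsilon^{-1}\pi)\big[(\E(x)+\varepsilon\,\pi\pi_Xx)(\E(y)+\varepsilon\,\pi_Yy)\big],\\
(\E+\varepsilon^{2}\pi_Y)\big[(\E(x)+\varepsilon^{-1}\pi_{Y'}x)(\E(y)+\varepsilon^{-1}\pi_Yy)\big],
\end{gather*}
where the second limit uses $\E(Y'Y)=0$. With leaf $1$ as output, consider the tensor
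\[
p(x_2,x_3,x_4)=\mu\big(x_2,\nu(x_3,x_4)\big)=t(x_3)\,\mu(x_2,x_4).
\]
The first expression shows that $p\in V(12|34)$, and the second that $p\in Z(13|24)$. Suppose that $p\in V(13|24)$. The map $\mu:W\otimes W\to W$ is onto, so Lemma \ref{glue}(a), applied to a right inverse of $\mu$, gives $t\in V_3$.

We use the following fact. Let $J$ be the projection onto $W^G$ given by averaging over $G$. \emph{If $R=\lim C_j^{-1}M_{f_j}C_j$ with $C_j$ equivariant, and $JR=0$, then $\tr R=0$.} The values of the $f_j$ are eigenvalues of a convergent sequence, so after passing to a subsequence $f_j\to f$. Since $J$ commutes with $C_j$,
\[
0=\tr(JR^s)=\sum_{i\in B}\frac{f(i)^s}{|Gi|}\qquad\text{for all }s\ge1.
\]
Some polynomial without constant term equals $1$ at all nonzero values of $f$. Hence $\sum_{f(i)\ne0}1/|Gi|=0$, so $f=0$ and $\tr R=0$.

Put $x_0=\one+z$ in case (a) and $x_0=\one$ in case (b). Write $t$ as a limit of maps $t_j(x)=A_jM_{A_j'x}C_j$ with equivariant parameters, chosen generically so that $t_j(x_0)$ is invertible. Each $t_j(x_0)^{-1}t_j(x)$ has the form $C_j^{-1}M_fC_j$, and so has any product of such matrices. In case (a) the fact applies to $R=t(x_0)^{-1}t(z)=\pi_Y$, whose trace is not zero.

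In case (b), $t_j(\one)\to\pi_X$. Along a subsequence, $t_j(\one)^{-1}$ divided by its norm converges to a nonzero equivariant map $K$ with $K\pi_X=\pi_XK=0$. By Schur's lemma, $K$ is a multiple of $\pi_Y$. The fact now gives $\tr(\tau(z_1)\cdots\tau(z_s))=0$ for all $s\ge1$ and $z_1,\dots,z_s\in Y'$. So the span $\mathfrak n$ of these products is a nilpotent algebra. Then $\mathfrak nY$ is a proper $G$-submodule of $Y$, hence zero. This contradicts $\tau(z)\neq0$.
\end{proof}

\begin{lem}\label{quartets}
If $k\ge3$, $G$ is not doubly transitive and $(k,|G|)\ne(3,3)$, then $V(12|34)\cap Z(13|24)$ is not contained in $V(13|24)$.
\end{lem}

\begin{proof}
\emph{$G$ is nontrivial and intransitive.} Take an orbit $O$ with at least two points. Let $Y$ consist of the functions in $W_1$ supported on $O$, and let $z=\pi(\sum_{i\in O}\delta_i)$. Then $zy=(1-|O|/k)y$ for $y\in Y$, so Lemma \ref{counter}(a) applies.

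\emph{$G$ is transitive and imprimitive.} Fix a nontrivial system of blocks. Let $Y$ consist of the functions that sum to zero on each block, and let $z\in W_1$ be constant on blocks and nowhere zero. Then $zY=Y$, so (a) applies again.

\emph{$G$ is primitive and nonabelian.} Since $W$ is faithful, $W_1$ has an irreducible submodule $Y$ of dimension at least $2$. As $G$ is not doubly transitive, $Y\ne W_1$. Suppose that $\tau$ vanishes on $Y'$. The annihilator of $Y'$ is $W_0\oplus Y$, so $Y\overline Y\subset W_0\oplus Y$. Some nonzero $y\in Y$ vanishes at a point, and then $\pi(y\bar y)$ is a nonzero real vector of $Y$. Hence $Y=\overline Y$, and $W_0\oplus Y$ is a $G$-stable subalgebra different from $W_0$ and $W$. Such a subalgebra defines a nontrivial system of blocks, a contradiction. So (b) applies.

\emph{$G$ is primitive and abelian.} Then $G$ is cyclic of prime order $k\ge5$ and acts regularly. For a nontrivial character $\chi$, take $Y=\langle\chi,\chi^{-1}\rangle$ and $z=\chi^2+\chi^{-2}$. Then $z\in Y'$ and $\tau(z)$ exchanges $\chi$ and $\chi^{-1}$, so (a) applies.

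\emph{$G$ is trivial.} Let $A$ send $x$ to $(x(1),\dots,x(1),x(k))$, and let $K=I_{k-2}\oplus\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. The tensor $(x_2,x_4)\mapsto M_{Ax_2}KM_{Ax_4}$ lies in $V(12|34)$. Its values span the space of matrices
\[
\alpha I_{k-2}\oplus\begin{pmatrix}\alpha&\beta\\ \gamma&0\end{pmatrix},
\]
of dimension $3\le k$, so it lies in $Z(13|24)$. There is no three-dimensional space of commuting $2\times2$ matrices. By Remark \ref{strassen}, the tensor is not in $V(13|24)$.
\end{proof}

\begin{lem}\label{z3}
If $k=|G|=3$, then \eqref{eq} holds for $n=4$ and fails for $n=5$.
\end{lem}

\begin{proof}
We use Fourier coordinates $q(h)$, indexed by the $h\in(\ZZ/3\ZZ)^n$ with sum zero, which we call flows. The parameterization is monomial: each edge contributes a factor depending on the sum of the $h_i$ on one side of it. The edge invariants say that the three blocks of each flattening have rank at most $1$. The variety $V_3$ is defined by $\Pi_0=\Pi_1=\Pi_2$, where the $\Pi_c$ are the products of the coordinates over the three cosets of $\langle111\rangle$ \cite{SS}.

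For $n=5$, let $T$ have cherries $\{1,2\},\{3,4\}$ and let $T_0$ have cherries $\{1,3\},\{2,4\}$. Let $q$ be $1$ on $00000$, $11001$, $00222$ and zero elsewhere. It is obtained by gluing along $T$ the indicator functions of $\{000,111\}$, $\{000,201,012\}$ and $\{000,222\}$. These satisfy $\Pi_0=\Pi_1=\Pi_2=0$, so $q\in V(T)$. Each block of the two interior flattenings of $T_0$ has a single nonzero entry, so $q\in Z(T_0)$. Multiplying the two factors of each cherry of $T_0$ gives the indicator function of $\{000,111,222\}$, which is not in $V_3$. By Lemma \ref{glue}(a), $q\notin V(T_0)$.

For $n=4$, let $q\in V(12|34)\cap Z(13|24)$ and write
\[
q(h)=x(h_1,h_2)\,y(h_3,h_4)=F(h_1,h_3)\,F'(h_2,h_4),
\]
taking both $F$ and $F'$ to be zero on the zero blocks of the flattening $13|24$. By symmetry and Lemma \ref{glue}(b), it suffices to show that $\Pi_c=\prod_{h_1-h_3=c}F(h_1,h_3)$ does not depend on $c$. We may assume that some $\Pi_{c_0}\ne0$. For each $\sigma$ choose $(h_2,h_4)$ with sum $\sigma$ and $F'(h_2,h_4)\ne0$, and complete it to the flow $h^{\sigma,c}$ with $h_1-h_3=c$. We must show that $\prod_\sigma q(h^{\sigma,c})$ does not depend on $c$.

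As $\sigma$ varies, each of $h_1$ and $h_3$ takes every value once. If so does $h_1+h_2$ for $c=c_0$, then it does for every $c$, and the claim follows from the parameterization of $V(12|34)$. Otherwise two of the flows $h^{\sigma,c_0}$ differ by $1212$. Translating all indices by a fixed flow preserves our varieties, so we may assume that they are $0000$ and $1212$, and that $c_0=0$. The first factorization gives $q(1200),q(0012)\ne0$. With $F(2,2)\neq0$, the second shows that $q(h)\ne0$ whenever $\{h_2,h_4\}=\{0,2\}$. By the first again, the twelve coordinates with $h_2,h_4\in\{0,2\}$ are nonzero.

The image of a homomorphism of tori is closed, so these twelve coordinates have the form $\lambda(h_1+h_2)\prod_i\lambda_i(h_i)$. By the second factorization, $\lambda(h_1+2)/\lambda(h_1)$ is constant. Hence $\lambda$ is a multiple of a character and can be absorbed into $\lambda_1$ and $\lambda_2$. Now choose the $h^{\sigma,c}$ with $h_2,h_4\in\{0,2\}$. The product $\prod_\sigma q(h^{\sigma,c})$ is then independent of $c$.
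\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $k=1$ is trivial. For $k=2$ the edge invariants generate $\I(T_0)$, by \cite{AR08} for trivial $G$ and by \cite{SS} for $G=\Sym_2$. Case (iii) is in Lemma \ref{z3}.

Let $G$ be doubly transitive and $k\ge3$. Then $\End_GW=\End_{\Sym_k}W$, so the varieties $V(T)$ are those of $\Sym_k$; for $k=3$ we have $G=\Sym_3$. Let $p\in\bigcup_TV(T)$. Assume that its flattenings along the edges of $T_0$ have rank at most $k$ and, if $k=3$, that $p\in Z(T_0)$. We prove that $p\in V(T_0)$ by induction on $n$, the case $n=3$ being trivial.

Choose a cherry of $T_0$, and let $\Phi$ be the corresponding flattening. By Proposition \ref{cherry}, $p$ lies on the variety of a tree with this cherry. By Lemma \ref{glue}(a), $\Phi=(\Phi\alpha)(\beta\Phi)$, where $\Phi\alpha\in V_3$ and $\beta\Phi$ lies on the variety of a tree with $n-1$ leaves. Let $T_0''$ be $T_0$ with the cherry collapsed to a leaf. The flattenings of $\beta\Phi$ along its edges are flattenings of $p$ composed with equivariant maps, so they satisfy the same assumptions. By induction $\beta\Phi\in V(T_0'')$, and Lemma \ref{glue}(b) gives $p\in V(T_0)$.

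In every other case, Lemmas \ref{quartets} and \ref{z3} give a counterexample $q$ for $T_0|_L$, where $L$ is a set of four or five leaves. By Lemma \ref{marg}, $q\otimes\one\otimes\dots\otimes\one$ is a counterexample for $T_0$.
\end{proof}

When \eqref{eq} fails, the exceptional points lie on an explicit hypersurface. This follows from the standard technique of inverting two-leaf marginals, used for instance in \cite{Ch}.

\begin{prop}\label{nonsing}
Let $G$ be arbitrary, and let $p\in\bigcup_TV(T)$ have invertible two-leaf marginals. If the flattenings of $p$ along the edges of $T_0$ have rank at most $k$, then $p\in V(T_0)$.
\end{prop}

\begin{proof}
Let $\{1,2\}$ be a cherry of $T_0$, with flattening $\Phi$. Take $\alpha(x)=x\otimes\one\otimes\dots\otimes\one$ and $\beta=\mathrm{id}\otimes\E$. The marginal $\beta\Phi\alpha$ is invertible and $\Phi$ has rank at most $k$, so $\Phi=\Phi\alpha\,(\beta\Phi\alpha)^{-1}\beta\Phi$. The outer factors are marginals of $p$. By Lemma \ref{marg}, the first lies in $V_3$ and the last satisfies the hypotheses with $n-1$ leaves. We conclude by induction and Lemma \ref{glue}(b).
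\end{proof}

We turn to ideals. In the cases of Theorem \ref{main}, the localization in \cite[Corollary 4.8]{CF11} is unnecessary for an equality up to radical. The radical, however, cannot be dropped.

\begin{cor}\label{ideals}
Let $\mathcal J(T_0)=\sum_{e\in E(T_0)}I_e+\bigcap_{T\in\T}\I(T)$. Then $\I(T_0)=\sqrt{\mathcal J(T_0)}$ exactly in the cases \textup{(i)--(iii)} of Theorem \ref{main}. The equality $\I(T_0)=\mathcal J(T_0)$ holds for all $n$ and $T_0$ if and only if $k\le2$.
\end{cor}

\begin{proof}
The first claim is the Nullstellensatz, and the case $k\le2$ was recalled above. It remains to show that $\I(T_0)\ne\mathcal J(T_0)$ for some $T_0$ when $G$ is doubly transitive and $k\ge3$. We take $n=6$ and let $T_0$ have cherries $\{1,2\},\{3,4\},\{5,6\}$.

We use the expansion of the model by subforests (see \cite{SS}). With $A_e=\E+\lambda_e\pi$,
\[
\Psi_T=\sum_F t_F\prod_{e\in F}\lambda_e ,
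\]
where $t_F$ has $\pi$ on the edges of $F$ and $\E$ on the others. Only the edge sets $F$ in which no interior vertex of $T$ has degree one contribute. The tensor $t_F$ depends only on the labelled trees formed by the components of $F$, and not on $T$. For instance, $t_{135}=\E(v_1v_3v_5)\,\xi_2\xi_4\xi_6$, where $x_i=\xi_i+v_i$ as before.

Let $f\in\bigcap_T\I(T)$, and let $f'$ and $f''$ be its first and second differentials at $t_\emptyset$. We claim that
\begin{equation}\label{hess}
f''(t_C,t_{C'})=0
\end{equation}
whenever $C$ and $C'$ are trees, with at least two leaves each, whose leaf sets partition $\{1,\dots,6\}$. We extract coefficients from the identities $f(\Psi_T)=0$. The coefficient of $\prod_e\lambda_e$ gives $f'(t_T)=0$ for every $T\in\T$. Joining $C$ to $C'$ by a new edge, and taking the coefficient of the product of the other $\lambda_e$, gives
\[
f''(t_C,t_{C'})=-f'(t_{C\sqcup C'}).
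\]
For $w_i\in W_1$, the expression $\E(w_1w_2)\E(w_3w_4)+\E(\pi(w_1w_2)\pi(w_3w_4))$ equals $\E(w_1w_2w_3w_4)$, so it is symmetric. Substitute $\pi(v_1v_2),v_3,\pi(v_4v_5),v_6$ for the $w_i$. This shows that $t_{123\,\sqcup\,456}-t_{12|45\,\sqcup\,36}$ is a difference of two tensors $t_T$, so $f'$ vanishes on it. Relabelling, we find that $f'(t_{C\sqcup C'})$ has the same value $\gamma$ for all $C,C'$.

Finally, take a tree $T$ with only two cherries. Consider the monomial with exponent $1$ on the pendant edges and $2$ on the three interior edges. It arises only from pairs of subforests that both contain the three interior edges and one leaf of each cherry. There are eight such pairs. So $8\gamma=0$, which proves \eqref{hess}.

Now consider the family
\[
p(s)=t_\emptyset+\sum_{i\in\{1,2\},\ j\in\{3,4\},\ l\in\{5,6\}}s_is_js_l\,t_{ijl}.
\]
It depends on $x_1,x_2$ only through $\xi_1\xi_2+s_1\xi_2v_1+s_2\xi_1v_2\in W$, and similarly for the other cherries. So $p(s)\in Z(T_0)$. For a polynomial $f$, let $\Lambda(f)$ be the coefficient of $s_1\cdots s_6$ in $f(p(s))$. Then $\Lambda$ vanishes on edge invariants. It is a sum of four terms $f''(t_C,t_{C'})$, so by \eqref{hess} it vanishes on all of $\mathcal J(T_0)$.

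Let $v=\pi\delta_1$; both $\E(v^2)$ and $\E(v^3)$ are nonzero since $k\ge3$. For $|S|\in\{0,2,3\}$, let $q_S(p)$ be the value of $p$ at $v$ on $S$ and $\one$ elsewhere, divided by $\E(v^{|S|})$. On $\Psi_{T_0}$, this is the product of the $\lambda_e$ over the subtree spanned by $S$. Hence the homogeneous cubic
\[
f_0=q_\emptyset\,q_{135}\,q_{246}-q_{13}\,q_{45}\,q_{26}
\]
lies in $\I(T_0)$. But $\Lambda(f_0)=1$, so $f_0\notin\mathcal J(T_0)$.
\end{proof}

Proposition \ref{nonsing} confines the exceptional points but does not describe them.

\begin{quest}
When \eqref{eq} fails, what are the irreducible components of its right-hand side?
\end{quest}

\section{Examples}

The counterexamples of Lemma \ref{counter} were obtained as limits. For the usual nucleotide models we now give counterexamples that come from Markov processes with positive transition matrices. Let $B=\{\mathtt{A,C,G,T}\}$ and
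\[
\ch A=(1,1,1,1),\quad \ch C=(1,1,-1,-1),\quad \ch G=(1,-1,1,-1),\quad \ch T=(1,-1,-1,1).
\]
These functions form a Klein group under multiplication. For $S\subset\{\mathtt{C,G,T}\}$, let $K_S$ have eigenvalue $1$ on $\ch A$, eigenvalue $1/4$ on the vectors named in $S$, and $0$ on the others. It is a symmetric Markov matrix with all entries at least $1/16$. We write $K=K_{\mathtt{CGT}}$.

We use the tree $12|34$, with uniform root distribution and with $K$ on the interior edge. For indices $h_1,\dots,h_4$ with product $\ch A$, the Fourier coordinate $q_{h_1h_2h_3h_4}$ is the product of the eigenvalues of the pendant matrices at the $h_i$ and the eigenvalue of $K$ at $h_1h_2$. The other coordinates vanish.

\subsection{General Markov, strand symmetric and Kimura 3-parameter models}
The groups of these models are subgroups of $\langle(\mathtt{AC})(\mathtt{GT}),(\mathtt{AG})(\mathtt{CT})\rangle$. Put $K,K_{\mathtt G},K,K_{\mathtt C}$ on the pendant edges $1,2,3,4$. On the side of the leaves $2,4$, the image of the flattening $13|24$ lies in $\langle\ch A,\ch G\rangle\otimes\langle\ch A,\ch C\rangle\cong W$. So the edge invariants of $13|24$ vanish, for all three models.

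If the distribution were in $V(13|24)$, Remark \ref{strassen} would force $M_{\ch G}$ to commute with $KM_{\ch C}K^{-1}$. But the two products of these matrices send $\ch A$ to $\frac14\ch T$ and to $\ch T$.

\subsection{Kimura 2-parameter model}
Here $G=\langle(\mathtt{ACGT}),(\mathtt{AG})\rangle$, and the eigenvalues at $\ch C$ and $\ch T$ must agree. Put $K,K_{\mathtt G},K_{\mathtt G},K_{\mathtt{CT}}$ on the pendant edges. On the side of the leaves $2,4$, the image of the flattening $13|24$ is spanned by
\[
\ch A\otimes\ch A,\qquad \ch G\otimes\ch A,\qquad \ch A\otimes\ch C+\tfrac14\,\ch G\otimes\ch T,\qquad \ch A\otimes\ch T+\tfrac14\,\ch G\otimes\ch C .
\]
Multiplication maps this space isomorphically onto $W$, so the edge invariants of $13|24$ vanish. The quartic
\[
q_{\mathtt{AAAA}}\,q_{\mathtt{GGAA}}\,q_{\mathtt{TAGC}}\,q_{\mathtt{CAGT}}-q_{\mathtt{AGGA}}\,q_{\mathtt{GAGA}}\,q_{\mathtt{CAAC}}\,q_{\mathtt{TAAT}}
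\]
vanishes on $V(13|24)$, because its two monomials use the same eigenvalues on each edge of that tree. At our distribution it equals $4^{-10}-4^{-12}$.

\subsection{Jukes--Cantor model}
For $G=\Sym_4$ there is no such example. By Theorem \ref{main}, a point on the Jukes--Cantor variety of any tree, with any number of leaves, lies on $V(T_0)$ if and only if its flattenings along the edges of $T_0$ have rank at most $4$. The cubics \eqref{cubic} at the interior vertices of $T_0$ are needed to define $V(T_0)$ in $\LL$, but inside $\bigcup_TV(T)$ their vanishing follows from these rank conditions.

\end{document}
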